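\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\newcommand{\h}{\mathrm{H}^1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ol}{\overline}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The largest Chebotarev invariant]{The finite groups with the largest Chebotarev invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev invariant $C(G)$ of a finite group $G$ is the expected number of random elements needed to generate $G$ invariably. Lucchini and Tracey proved that $C(G)\le(1+\epsilon)\sqrt{|G|}+c_\epsilon$. We show that $C(G)<\sqrt{|G|/2}+2$ unless $G$ is sharply $2$-transitive or one of seven groups of order at most $100$. We deduce that, for every $N\ge42$, the maximum of $C(G)$ over the groups of order at most $N$ is attained only by sharply $2$-transitive groups of the largest possible degree, and we find the extremal groups for $N<42$. For $N\ge110$ the same holds for all moments of the waiting time. The method also proves the Kowalski--Zywina conjecture without the classification of finite simple groups.
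\end{abstract}
\maketitle

\section{Introduction}
Elements of a finite group $G$ are said to \emph{invariably generate} $G$ if they generate $G$ even after each is replaced by an arbitrary conjugate \cite{dixon,kls}. Let $g_1,g_2,\dots$ be independent uniformly random elements of $G$, and let $\tau_G$ be the least $k\ge0$ such that $g_1,\dots,g_k$ invariably generate $G$. The \emph{Chebotarev invariant} of $G$ is $C(G):=\E\tau_G$.

Kowalski and Zywina \cite{kz} computed $C(\AGL_1(q))$, which is close to $q$, and conjectured that $C(G)=O(\sqrt{|G|})$. In the arXiv version of their paper they also report an experimental observation: for primes $q\le43$, the group $\AGL_1(q)$ has the largest Chebotarev invariant among the groups of its order. Kantor, Lubotzky and Shalev \cite{kls} proved the conjecture up to a logarithmic factor, and Lucchini \cite{luc} proved it in full. Lucchini and Tracey \cite[Theorem 1]{lt} then showed that $C(G)\le(1+\epsilon)\sqrt{|G|}+c_\epsilon$, and that $C(G)\le\frac53\sqrt{|G|}$ when $G$ is soluble. In \cite{lt2} they showed that if $C(G)$ exceeds a fixed multiple of $\sqrt{|G|}$, then $G$ has a large affine quotient. The constants in the results for arbitrary groups are not explicit.

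Here we treat the extremal problem for all orders. Write $D(q,d):=\F_q^d\rtimes\F_q^\times$, with the scalar action, so that $D(2,d)=C_2^d$ and $D(q,1)=\AGL_1(q)$. An abstract group is called sharply $2$-transitive if it has a sharply $2$-transitive action.

\begin{thm}\label{main}
Let $G$ be a finite group.
\begin{enumerate}[(i)]
\item If $G$ is sharply $2$-transitive of degree $q$, then $q\le C(G)<q+1$.
\item If $G$ is not sharply $2$-transitive, then
$$C(G)<\sqrt{|G|/2}+2,$$
with exactly seven exceptions: $C_2^3$, $C_2^4$, $C_2^5$, $D(3,2)$, $D(3,3)$, $D(4,2)$ and $D(5,2)$.
\end{enumerate}
\end{thm}

The coefficient $1/\sqrt2$ is best possible, since $G=\AGL_1(q)\times C_2$ has $C(G)\ge q>\sqrt{|G|/2}+\frac12$. Together with the values computed in Section 4, Theorem \ref{main} implies both parts of \cite[Theorem 1]{lt}. It also shows that \emph{a group of order greater than $54$ satisfies $C(G)\ge\sqrt{|G|}$ if and only if it is sharply $2$-transitive}. The group $D(3,3)$ shows that $54$ cannot be lowered.

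The bound is precise enough to locate the maximum of $C(G)$.

\begin{thm}\label{max}
Let $N\ge2$, and let $q=p^f$ ($p$ prime) be the largest prime power with $q(q-1)\le N$. Call $G$ \emph{extremal} if it maximises $C(G)$ among the groups of order at most $N$.
\begin{enumerate}[(i)]
\item If $N\ge42$, then every extremal group is sharply $2$-transitive of degree $q$.
\item If $N\ge42$, then $\AGL_1(q)$ is extremal if and only if $\gcd(f,q-1)=1$, and it is then the only extremal group.
\item If $N\ge110$ and $r\ge1$ is real, then every group maximising $\E(\tau_G^r)$ among the groups of order at most $N$ is sharply $2$-transitive of degree $q$.
\item If $N\le41$, then the only extremal group is the last group of order at most $N$ in the list $C_2$, $C_2^2$, $S_3$, $C_2^3$, $C_2^4$, $D(3,2)$, $C_2^5$.
\end{enumerate}
\end{thm}

In particular, the observation of Kowalski and Zywina holds for all primes, but fails for infinitely many prime powers. When $\gcd(f,q-1)>1$, we do not decide which of the proper near-fields of order $q$ gives the largest value.

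We use the induction on crowns of \cite{luc,lt}, with two further tools. One is a renewal inequality, which replaces the sum of two expected waiting times by a smaller quantity. The other is an elementary lower bound of about $|G|^{-1/3}$ for the proportion of derangements in a non-Frobenius group. Theorem \ref{main} depends on the classification of finite simple groups, and on published tables of maximal subgroups. Without these, the argument still proves it up to an additive constant (Remark \ref{free}), whereas the proofs in \cite{luc,lt} need the classification.

Section 2 concerns waiting times and crowns, and Section 3 contains the bound on derangements. Abelian and nonabelian crowns are treated in Sections 4 and 5. Theorems \ref{main} and \ref{max} are proved in Sections 6 and 7.

\section{Waiting times and crowns}
For a family $\mathcal A$ of non-empty subsets of $G$, let $\tau(\mathcal A)$ be the least $k$ such that $\{g_1,\dots,g_k\}$ meets every member of $\mathcal A$. For a proper subgroup $M$, let $\mathcal D(M)$ be the set of elements lying in no conjugate of $M$, and put $\Delta(M):=|G|/|\mathcal D(M)|$. For a family $\M$ of maximal subgroups, put $\tau_\M:=\tau(\{\mathcal D(M):M\in\M\})$. The family of all maximal subgroups gives $\tau_G$. In particular, $C(G)=C(G/\frat(G))$.

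Write $\eta_n:=1+\frac12+\dots+\frac1n\le1+\ln n$. For $x>0$ and $y\ge0$, define
$$x\oplus y:=x+y-\frac{xy}{x+y}=x+\frac{y^2}{x+y}.$$
Both partial derivatives of this function lie in $[0,1]$. It is homogeneous and convex, so $(x+x')\oplus(y+y')\le(x\oplus y)+(x'\oplus y')$.

Part (i) of the next lemma is Matthews' bound \cite{mat}. Part (ii) is an analogue, for dependent waiting times, of an inequality of Marshall and Proschan \cite{mp}. Part (iii) is a standard argument from reliability theory \cite{bp}.

\begin{lemma}\label{wait}
Let $\mathcal A$ and $\mathcal B$ be non-empty families, and put $x=\E\tau(\mathcal A)$ and $y=\E\tau(\mathcal B)$.
\begin{enumerate}[(i)]
\item If $\mathcal A$ consists of $n$ sets, each of size at least $|G|/\Delta$, then $x\le\Delta\eta_n$.
\item $\E\tau(\mathcal A\cup\mathcal B)\le x\oplus y$.
\item If $\Gamma$ is a geometric random variable on $\{1,2,\dots\}$ with mean $x$, then $\E(\tau(\mathcal A)^r)\le\E(\Gamma^r)$ for all $r\ge1$.
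\end{enumerate}
\end{lemma}
\begin{proof}
Put $X=\tau(\mathcal A)$ and $X'=\tau(\mathcal B)$.

(i) Order the sets uniformly at random. With probability at most $1/j$, the $j$-th set is still missed at the moment when its predecessors have all been met. In that event the further wait for it has mean at most $\Delta$. Now sum over $j$.

(ii) Let $Z=\min(X,X')$. Stop the sequence at time $Z$ and start afresh, repeatedly. This cuts it into independent, identically distributed blocks of mean length $\E Z$. A block meets every member of $\mathcal A$ with probability $P(X\le X')$, and $X$ is at most the time at which the first such block ends. Wald's identity gives $xP(X\le X')\le\E Z$, and likewise $yP(X'\le X)\le\E Z$. The two probabilities have sum at least $1$, so $\E Z\ge xy/(x+y)$. Finally, $\tau(\mathcal A\cup\mathcal B)=X+X'-Z$.

(iii) Put $p_k=P(X>k)$ and $t_k=\E(X-k)^+=\sum_{l\ge k}p_l$. Splitting the sequence in two gives $p_{k+l}\le p_kp_l$. Hence $t_k\le xp_k$, and $t_{k+1}=t_k-p_k\le(1-1/x)t_k$. Thus $t_k\le x(1-1/x)^k=\E(\Gamma-k)^+$. By convexity, $n\mapsto n^r$ is a non-negative combination of the functions $n\mapsto(n-k)^+$ on the non-negative integers.
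\end{proof}

We need the following facts about crowns; see \cite[Section 2, Lemmas 3 and 4]{lt}. Suppose that $G\ne1$ and $\frat(G)=1$. Then $G$ has normal subgroups $R$, $U\ne1$ and $I=R\times U$ with these properties.
\begin{enumerate}[(a)]
\item $I/R$ is the socle of $\ol G:=G/R$.
\item Either $U\cong T^j$ for a nonabelian simple group $T$, or $U\cong V^d$ for an irreducible $G$-module $V$. In the second case $I=C_G(V)$ and $\ol G\cong V^d\rtimes H$, where $H:=G/I$.
\item Every maximal subgroup not containing $U$ contains $R$.
\end{enumerate}

\begin{lemma}\label{crown}
If $G$ is nonabelian and $\frat(G)=1$, then $R$ and $U$ can be chosen to satisfy (a)--(c) with $U$ non-central.
\end{lemma}
\begin{proof}
The centre $Z$ has a complement $G_0$, since $\frat(G)=1$. So $G=Z\times G_0$, where $G_0\ne1$ and $Z(G_0)=\frat(G_0)=1$. Take $R_0$ and $U$ for $G_0$, and put $R=Z\times R_0$. Then (a) and (b) hold. Since $U$ is a product of non-central minimal normal subgroups, $U\le G'$. A maximal subgroup not containing $Z$ contains $G'$, and hence $U$. So (c) follows from the same property of $G_0$.
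\end{proof}

Given $R$ and $U$, we let $\M$ be the family of maximal subgroups not containing $U$, and we put $\alpha:=\E\tau_\M$. By (c), $\alpha$ can be computed in $\ol G$. By Lemma \ref{wait}(ii),
\begin{equation}\label{step}
C(G)\le\alpha\oplus C(G/U).
\end{equation}
Throughout the paper,
$$B(x):=\sqrt{x/2}+2,\qquad Y(x):=\sqrt x+1.65.$$
Comparing derivatives, we see that for fixed $a>0$ and $u\ge2$,
\begin{equation}\label{mono}
\text{the inequality $a\oplus Y(g)<B(ug)$ persists when $g$ increases.}
\end{equation}
Also, $\frac58\oplus16^{-1/2}$ and $\frac23\oplus60^{-1/2}$ are both less than $0.7$. Hence, for all $x>0$,
\begin{equation}\label{large}
\tfrac58\sqrt x\oplus Y(x/16)<B(x),\qquad\tfrac23\sqrt x\oplus Y(x/60)<B(x).
\end{equation}

\section{The proportion of derangements}
Garzoni \cite{gar} proved, using the classification, that a non-Frobenius transitive group of sufficiently large degree $n$ has a proportion of derangements greater than $1/(2\sqrt n)$. We need a bound in terms of the order, valid in every degree. The first step of the proof below recovers the bound $1/n$ of Cameron and Cohen \cite{cc}, and is close to the subdegree bound of Barbieri and Spiga \cite{bs}.

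\begin{prop}\label{der}
Let $G$ be a transitive permutation group of degree $n$ in which some non-identity element fixes at least two points. Let $1/\Delta$ be the proportion of derangements in $G$. Then $\Delta\le n$ and
$$\Delta(\Delta-1)(\Delta-2)<|G|.$$
In particular, $\Delta<x^{1/3}+1.1$ whenever $x\ge\max(|G|,40)$.
\end{prop}
\begin{proof}
Let $\delta=1/\Delta$, let $H$ be the stabiliser of a point $a$, and put $w=\delta|H|$. Write $\pi(g)$ for the number of fixed points of $g$. The number of elements with a fixed point is $n\sum_{g\in H}1/\pi(g)$, so
\begin{equation}\label{w}
w=\sum_{g\in H}\Big(1-\frac1{\pi(g)}\Big)=\sum_{b\ne a}\sum_{g\in H_b}\frac1{\pi(g)}.
\end{equation}
Choose $b\ne a$ with $t=|H_b|$ maximal. Then $t\ge2$, and the $H$-orbit of $b$ has length $\ell=|H|/t\le n-1$. The second sum in \eqref{w} gives $\sum_{g\in H_b}1/\pi(g)\le w/\ell=\delta t$. The first sum then gives $w\ge t(1-\delta)$. Thus $z:=w/(1-\delta)\ge t$, and $\delta\ge1/(\ell+1)\ge1/n$.

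We may assume that $\delta<1/2$. The contribution $w'$ of the non-identity elements to \eqref{w} satisfies
$$w'=w-(1-1/n)\le(1-\delta)(z-1).$$
Let $g_0\ne1$ have the largest number $f$ of fixed points among the non-identity elements. The second sum in \eqref{w} gives
\begin{equation}\label{w1}
w'\ge\ell(t-1)/f.
\end{equation}
In particular, $1/f\le\delta t/(t-1)\le2\delta$.

Some conjugate $g$ of $g_0$ moves $a$. The group $C_H(g)$ fixes both $a$ and $a^g$, so it has order at most $t$. Hence $g_0$ has at least $\ell$ conjugates in $G$. A proportion $f/n$ of its conjugates lie in $H$, and each of these contributes $1-1/f$ to the first sum in \eqref{w}. Therefore
\begin{equation}\label{w2}
w'\ge\ell(f-1)/n.
\end{equation}
Multiplying \eqref{w1} and \eqref{w2} gives $nw'^2\ge\ell^2(t-1)(1-2\delta)$. It follows that
$$\delta^3|G|=\frac{nw^3}{\ell^2t^2}\ge(1-2\delta)\frac{t-1}{t^2}\cdot\frac{w^3}{w'^2}\ge(1-2\delta)(1-\delta)\frac{t-1}{t^2}\cdot\frac{z^3}{(z-1)^2}.$$
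Since $z\ge t\ge2$, we have $z^3/(z-1)^2>z^2/(z-1)\ge t^2/(t-1)$. So $\delta^3|G|>(1-\delta)(1-2\delta)$, as required. The last assertion holds because $(s+1.1)(s+0.1)(s-0.9)>s^3$ for $s\ge40^{1/3}$.
\end{proof}

\begin{cor}\label{crude}
Let $|G|\ge10^{23}$, and let $\M$ be any family of maximal subgroups of $G$. Suppose that for each $M\in\M$, the group induced on the cosets of $M$ is neither regular nor Frobenius. Then $\E\tau_\M\le\frac58\sqrt{|G|}$.
\end{cor}
\begin{proof}
A group of order $x$ has at most $x^{\log_2x}$ subgroups. By Lemma \ref{wait}(i) and Proposition \ref{der}, $\E\tau_\M\le(x^{1/3}+1.1)(1+\ln x\log_2x)$. The ratio of this bound to $\sqrt x$ is less than $0.6$ at $x=10^{23}$, and it decreases from there on.
\end{proof}

\section{Crowns with abelian socle}
In this section $R$ and $U\cong V^d$ satisfy (a)--(c), and $H\ne1$. Put $v=|V|$, $h=|H|$ and
$$e(v,d):=\sum_{i=1}^d\frac1{1-v^{-i}}.$$
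We call $H$ \emph{fixed-point-free} if $C_V(g)=0$ for all $1\ne g\in H$. Part (ii) below extends the formula for $\AGL_1(q)$ in \cite[Proposition 4.1]{kz}.

\begin{prop}\label{frob}
Suppose that $H$ is fixed-point-free.
\begin{enumerate}[(i)]
\item $\alpha\le h\,e(v,d)$, with equality if $d=1$ or $H=\F_v^\times$.
\item Suppose that $K=G/U$ is nilpotent, and put $J=I/U$. Then
$$C(G)=\alpha-\sum_{L<K}\ \sum_{W\le U}\frac{\mu(L,K)\,\mu(W,U)\,|K|}{|K|-|L|+|L\cap J|(1-|W|/|U|)}.$$
Here $L$ runs over proper subgroups, $W$ runs over submodules, and $\mu$ is the M\"obius function of the lattice of subgroups or of submodules.
\end{enumerate}
\end{prop}
\begin{proof}
For $M\in\M$, the intersection $W=M\cap U$ is a maximal submodule of $U$, and every maximal submodule arises in this way. The group $G/RW$ is Frobenius with kernel $I/RW$ and complement $M/RW$, so $\mathcal D(M)=I\setminus RW$. Thus $\tau_\M$ is the first time at which the $U$-components of those $g_i$ that lie in $I$ generate $U$ as a module.

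If the submodule generated so far has composition length $i$, then the next element enlarges it with probability $(1-v^{i-d})/h$. If $d=1$ or $H=\F_v^\times$, each enlargement increases the length by exactly one. This proves (i).

For (ii), we have $C(G)=\alpha+\sum_{k\ge0}P(\tau_\M\le k<\tau_K)$. In a nilpotent group, generation and invariable generation coincide. M\"obius inversion in the two lattices gives
$$P(\tau_\M\le k<\tau_K)=-\sum_{L<K}\sum_{W\le U}\mu(L,K)\mu(W,U)\,\rho_{L,W}^k,$$
where $\rho_{L,W}$ is the probability that $g_1U\in L$ and $g_1\notin I\setminus RW$. Now $|K|\rho_{L,W}=|L|-|L\cap J|(1-|W|/|U|)$, and we sum the geometric series.
\end{proof}

The argument for (i) also gives the well-known formula $C(C_p^d)=e(p,d)$. For $p=2$ and $d=1,\dots,6$ its values are
\begin{equation}\label{two}
2,\quad10/3,\quad94/21=4.476\ldots,\quad5.542\ldots,\quad6.575\ldots,\quad7.590\ldots.
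\end{equation}
Let $M_9=C_3^2\rtimes Q_8$ be the sharply $2$-transitive group of degree $9$ with quaternion stabiliser. Table \ref{values} is obtained from Proposition \ref{frob}. Only subgroups $L\ge\frat(K)$ contribute, and a subspace of codimension $i$ over $\F_q$ has $\mu=(-1)^iq^{i(i-1)/2}$. Each expression begins with $\alpha$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
$\begin{array}{l|r|l|c}
G&|G|&C(G)&\text{rounded}\\\hline
S_3&6&3+\frac45&3.800\\
A_4&12&4+\frac9{22}&4.409\\
D(5,1)&20&5+\frac47&5.571\\
D(7,1)&42&7+\frac49+\frac9{34}-\frac{36}{205}&7.534\\
M_9&72&9+\frac{12}{11}-\frac{32}{93}&9.747\\\hline
D(3,2)&18&\frac{21}4+\frac{32}{85}&5.626\\
D(4,2)&48&\frac{36}5+\frac{135}{1034}&7.331\\
D(3,3)&54&\frac{381}{52}+\frac{832}{4505}&7.512\\
D(5,2)&100&\frac{55}6+\frac{48}{259}&9.352\\\hline
S_3\times C_2&12&3+\frac95-\frac{16}{33}&4.315\\
S_3\times C_2^2&24&3+\frac{19}5-\frac{416}{165}+\frac{128}{161}&5.074\\
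D(3,2)\times C_2&36&\frac{21}4+\frac{32}{85}+\frac4{13}-\frac{128}{1155}&5.823\\
M_9\times C_2&144&9+\frac{104}{55}-\frac{32}{93}-\frac{32}{29}+\frac{256}{469}&9.989
\end{array}$
\medskip
\caption{Some Chebotarev invariants.}\label{values}
\end{table}

By \eqref{two} and the table, the seven groups in Theorem \ref{main}(ii) satisfy $B(|G|)<C(G)<Y(|G|)$. The last four groups in the table satisfy $C(G)<B(|G|)$.

We turn to the other linear groups $H$. As in \cite{luc,lt}, we describe the members of $\M$ by derivations.

\begin{prop}\label{nonfrob}
If $H$ is not fixed-point-free, then $\alpha\oplus Y(|G/U|)<B(|G|)$.
\end{prop}
\begin{proof}
Put $F=\End_H(V)$, $m=\dim_F\h(H,V)$ and $x=vh$. Let $1/\Delta$ be the proportion of derangements in the affine group $V\rtimes H$. We first show that
\begin{equation}\label{coh}
\alpha\le(d+m)\Delta.
\end{equation}
Inflation and restriction give $\dim_F\h(\ol G,V)\le d+m$. For $M\in\M$, we can identify the cosets of $M$ with $V$ so that $g$ acts by $w\mapsto w^g+\zeta_M(g)$, where $\zeta_M$ is a derivation of $\ol G$. The induced permutation group is $V\rtimes H$, and $g\in\mathcal D(M)$ if and only if $\zeta_M(g)\notin[V,g]$.

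Let $A_k\le\h(\ol G,V)$ be the $F$-subspace of classes $[\zeta]$ such that $\zeta(g_i)\in[V,g_i]$ for all $i\le k$. While $k<\tau_\M$, it contains some $[\zeta_M]$, so $A_{k+1}<A_k$ with conditional probability at least $1/\Delta$. The dimension can drop at most $d+m$ times, and \eqref{coh} follows.

The group $H$ is nonabelian, because abelian irreducible groups are fixed-point-free. So $v$ is not prime. If $v=4$, then $H=S_3$, $m=0$ and $\Delta=8/3$. Otherwise $v\ge8$ and $x\ge48$, and Proposition \ref{der} gives $\Delta<x^{1/3}+1.1$. In both cases $\Delta\le\sqrt{x/2}$. It suffices to prove that
\begin{equation}\label{goal}
\big((1+m)\Delta\big)\oplus Y(h)<B(x).
\end{equation}
Indeed, \eqref{coh} and \eqref{goal} give $\alpha\oplus Y(h)<d\sqrt{x/2}+2\le B(v^dh)$, since $v^{(d-1)/2}\ge2^{d-1}\ge d$. We then apply \eqref{mono}.

\smallskip\noindent
Case 1) $m=0$. If $v=4$, then $\frac83\oplus Y(6)<5.16<B(24)$. If $v\ge8$, it is enough that $(x^{1/3}+1.1)\oplus Y(x/8)<B(x)$. At $x=48$ the two sides are $6.63\ldots$ and $6.89\ldots$. For $x\ge48$, the derivative of the left side with respect to $\sqrt x$ is at most $\frac23x^{-1/6}+8^{-1/2}<2^{-1/2}$. So \eqref{goal} holds.

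\smallskip\noindent
Case 2) $m\ge1$. A nontrivial abelian normal subgroup of $H$ would have order prime to $v$ and no non-zero fixed vector, forcing $m=0$. So $H$ has trivial soluble radical. Guralnick and Hoffman \cite[Theorem 1]{gh} proved that $\dim\h(H,V)\le\frac12\dim V$ for every faithful irreducible module. Thus $|F|^m\le\sqrt v$.

If $v<16$, then $v=8$, $H=\GL_3(2)$, $m=1$ and $\Delta\le8$. Here \eqref{goal} holds since $16\oplus Y(168)<23<B(1344)$. Let $v\ge16$. By \eqref{large}, it suffices to show that
\begin{equation}\label{58}
(1+m)\Delta\le\tfrac58\sqrt x.
\end{equation}

Suppose that $h\ge1320$, so that $x\ge1320\cdot4^{\max(m,2)}$. The ratio $\sqrt x/(x^{1/3}+1.1)$ is increasing, so we need only compare $(1+m)(x^{1/3}+1.1)$ with $\frac58\sqrt x$ at $x=1320\cdot4^m$ for $m\ge2$. For $m=2$ the values are $86.2\ldots$ and $90.8\ldots$. For $m=3$ they are $179.9\ldots$ and $181.6\ldots$. Each further step doubles the second value and multiplies the first by at most $\frac54\cdot4^{1/3}<2$.

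Suppose that $h<1320$. The possibilities for $H$, and the number $i$ of solutions of $g^2=1$ in $H$, are as follows.
$$\begin{array}{c|ccccccccc}
H&A_5&S_5&L_2(7)&L_2(7).2&A_6&A_6.2&L_2(8)&L_2(11)&L_2(13)\\\hline
i&16&26&22&50&46&\ge46&64&56&92
\end{array}$$
In every case $i\ge\frac85\sqrt h$. If $v$ is even, each solution fixes at least $\sqrt v\ge4$ vectors, so $\Delta\le4h/(3i)$ by \eqref{w}. Also $1+m\le\frac34\max(4,2^m)\le\frac34\sqrt v$. If $v$ is odd, each solution fixes at least three vectors, because $-1\notin H$. So $\Delta\le3h/(2i)$, and $1+m\le\frac23\cdot3^m\le\frac23\sqrt v$. In both cases $(1+m)\Delta\le h\sqrt v/i$, and \eqref{58} follows.
\end{proof}

\section{Crowns with nonabelian socle}
We use the following consequences of the classification. Let $L$ be almost simple with socle $T$, and let $\nu$ be the number of conjugacy classes of maximal subgroups of $L$ not containing $T$.
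\begin{enumerate}[(S1)]
\item $|T|\ge15|\Out(T)|^2$. This is read off from the orders listed in \cite{atlas}.
\item Every maximal subgroup of $L$ can be generated by six elements \cite{bls}. Hence $\nu\le|L|^6$.
\item If $|L|<10^6$ then $\nu\le11$, and if $|L|<3\cdot10^{15}$ then $\nu\le250$.
\end{enumerate}
Statement (S3) is read off from published lists of maximal subgroups. The value $11$ occurs for $M_{12}$, and the bound $250$ is very generous. For $|L|<3\cdot10^{15}$, the socle is one of the following: a classical group of dimension at most $10$, or a group of type ${}^2B_2$, ${}^2G_2$, $G_2$ or ${}^3D_4$ (see \cite[Chapter 8]{bhr}); the Tits group, or a sporadic group of order at most $|HN|$ (see \cite{atlas,wil}); or $A_n$ with $n\le17$ (the primitive groups of these degrees are listed in \cite{sims}).

\begin{prop}\label{nonab}
Suppose that $R$ and $U\cong T^j$ satisfy (a)--(c), with $T$ nonabelian simple. Then $\alpha\le\frac23\sqrt{|\ol G|}$. Consequently $\alpha\oplus Y(|G/U|)<B(|G|)$.
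\end{prop}
\begin{proof}
The second assertion follows from the first and \eqref{large}. For the first we may assume that $R=1$. Put $x=|G|$ and $i=|G:U|$.

For $M\in\M$, the primitive group induced on the cosets of $M$ has a nonabelian minimal normal subgroup. It is therefore not regular, and it is not Frobenius because Frobenius kernels are nilpotent. So Proposition \ref{der} and Corollary \ref{crude} apply. Also $G=MU$, so every conjugate of $M$ is a $U$-conjugate. Hence $\tau_\M\le k$ as soon as those of $g_1,\dots,g_k$ that lie in $U$ invariably generate $U$. By Wald's identity,
\begin{equation}\label{index}
\alpha\le i\,C(U).
\end{equation}

\noindent
Case 1) $j=1$ and $x\ge12000$. By Lemma \ref{wait}(i), it suffices that
$$\eta_\nu\le\rho(x):=\frac{2\sqrt x}{3(x^{1/3}+1.1)}.$$
The function $\rho$ is increasing. We have $\eta_{11}<3.02<\rho(12000)$ and $\eta_{250}<6.53<\rho(10^6)$, and $1+6\ln x<\rho(x)$ for $x\ge3\cdot10^{15}$. So (S2) and (S3) give the result.

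\smallskip\noindent
Case 2) $j=1$ and $x<12000$. For each possible $T$, the following table gives two element orders that do not both occur in any proper subgroup of $T$, and the proportions of elements of these orders \cite{atlas}.
$$\begin{array}{l|c|c|c}
T&\text{orders}&\text{proportions}&a\\\hline
A_5&3,\ 5&1/3,\ 2/5&3\\
L_2(7)&4,\ 7&1/4,\ 2/7&4\\
A_6&4,\ 5&1/4,\ 2/5&4\\
L_2(8)&7,\ 9&3/7,\ 1/3&3\\
L_2(11)&6,\ 11&1/6,\ 2/11&6\\
L_2(q),\ 13\le q\le27&n_\pm=(q\pm1)/\gcd(2,q-1)&\varphi(n_\pm)/(2n_\pm)&6\\
A_7&5,\ 7&1/5,\ 2/7&5\\
L_3(3)&8,\ 13&1/4,\ 4/13&4\\
U_3(3)&7,\ 8&2/7,\ 1/4&4\\
M_{11}&8,\ 11&1/4,\ 2/11&6
\end{array}$$
Both proportions are at least $1/a$, so $C(T)\le3a/2$. By \eqref{index}, it suffices that $|T|/i\ge(9a/4)^2$. This holds unless $G=S_5$. In $S_5$, no member of $\M$ has order divisible by $15$, and the proportions of elements of order divisible by $5$ and by $3$ are $1/5$ and $1/3$. So $\alpha\le5\oplus3<\frac23\sqrt{120}$.

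\smallskip\noindent
Case 3) $j\ge2$. By Corollary \ref{crude} we may assume that $x<10^{23}$, so $j\le12$. Put $o=|\Out(T)|$ and $z=|T|/o$. By (S1), we have $o\le z/15$, $|T|\le z^2/15$ and $z\ge30$. Cases 1 and 2, applied to $T$ itself, give $C(T)\le\frac23\sqrt{|T|}<0.18z$.

A maximal subgroup of $T^j$ is either the preimage of a maximal subgroup of one factor, or a diagonal subgroup $\{(t_1,\dots,t_j):t_b=t_a^\phi\}$ with $a<b$ and $\phi$ an automorphism of $T$. The diagonal subgroups form at most $\binom j2o$ classes. Each has $\Delta\le3/2$, because every centraliser in $T$ has order at least $3$. Hence
$$C(T^j)\le jC(T)+\frac32\binom j2o\le\big(0.18j+0.05j(j-1)\big)z\le\frac23z\sqrt{30^{j-2}/j!}.$$
To check the last inequality, note that the coefficient of $z$ on its left is $0.46$, $0.84$, $1.32$ for $j=2,3,4$, and is at most $8.76$ for $5\le j\le12$. On its right, the corresponding coefficients are at least $0.47$, $1.49$, $4.08$ and $10$. Thus $C(T^j)\le\frac23\sqrt{z^j/j!}$. Since $i\le o^jj!$, inequality \eqref{index} gives $\alpha\le\frac23\sqrt{i|T|^j}$, as required.
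\end{proof}

\section{Proof of Theorem \ref{main}}
Let $\mathcal E$ consist of the sharply $2$-transitive groups and the seven groups in Theorem \ref{main}(ii). We have already seen that these seven violate the bound. A sharply $2$-transitive group of degree $q$ has a proportion $1/q$ of derangements, so $C(G)\ge q$. It remains to prove the upper bounds.

We record two estimates. A union bound over the subgroups of prime index in $C(G)=\sum_kP(\tau_G>k)$, applied to the terms with $k\ge2$, gives
\begin{equation}\label{cyc}
\begin{aligned}
C(C_n)&\le2+\sum_p\frac1{p(p-1)}<3,\\
C(C_{2n}\times C_2)&\le\frac{10}3+\sum_{p\ge3}\frac1{p(p-1)}<\frac{23}6.
\end{aligned}
\end{equation}
We also recall that in a fixed-point-free linear group $H$, every subgroup whose order is a product of two (possibly equal) primes is cyclic \cite[V.8]{hup}. It follows that $H\notin\mathcal E$ unless $|H|=2$. It also follows that if $|H|<24$, then $H$ is cyclic or one of the dicyclic groups $Q_8$, $Q_{12}$, $Q_{16}$, $Q_{20}$.

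\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|G|$, the trivial group being clear. Note that $B(x)<Y(x)$ for $x\ge2$, and that $q+1<Y(q(q-1))$ for $q\ge2$. So the inductive hypothesis and the values in Section 4 give
\begin{equation}\label{ind}
C(K)<Y(|K|)\quad\text{for every group $K$ with $|K|<|G|$.}
\end{equation}
If $\frat(G)\ne1$, then $G$ is not sharply $2$-transitive, and $C(G)<Y(|G|/2)<B(|G|)$. So assume that $\frat(G)=1$.

Suppose that $G$ is abelian of rank $r$. If $G=C_2^r$, the result follows from \eqref{two} for $r\le6$. Beyond that, each step adds less than $2$ to $C(G)$ and more than $2$ to $B(|G|)$. Otherwise $|G|\ge\min(3^r,3\cdot2^r)$, and Pomerance's bound $C(G)\le r+2.11846$ for abelian groups \cite[Corollary 2]{pom} gives $C(G)<B(|G|)$.

So let $G$ be nonabelian, and take $R$ and $U$ from Lemma \ref{crown}. By \eqref{step}, \eqref{ind} and Propositions \ref{nonfrob} and \ref{nonab}, we may assume that $U\cong V^d$ and that $H\ne1$ is fixed-point-free. Then $h$ divides $v-1$. Put $\lambda=|R|$, $K=G/U$ and $y=C(K)$, so that $|K|=\lambda h$ and $|G|=\lambda hv^d$. If $d=1$, then $\alpha=hv/(v-1)\le h+1$, so
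$$C(G)\le(h+1)\oplus y.$$
The sharply $2$-transitive groups are those with $d=\lambda=1$ and $v=h+1$. There are five cases.

\smallskip\noindent
Case 1) $d=\lambda=1$. Here $K\cong H$. We claim that $y(y-1)<h+1$.

If $h\ge24$, put $s=\sqrt{h/2}$. By induction $y<s+2$, and $(s+2)(s+1)<2s^2+1$. If $H$ is cyclic, then $y<3$, and $y\le2$ when $h\le5$. The groups $Q_8$, $Q_{12}$, $Q_{16}$ and $Q_{20}$ have Frattini quotients $C_2^2$, $S_3$, $C_2^2$ and the dihedral group of order $10$. So for these groups $y$ is $10/3$, $19/5$, $10/3$ and less than $B(10)<4.3$, respectively. The claim holds in each case.

It follows that $C(G)\le h+1+y^2/(h+1+y)<h+2$. If $v=h+1$, this is Part (i). Otherwise $v>2h$, and $h+2<B(|G|)$.

\smallskip\noindent
Case 2) $d=1$, $h=2$ and $\lambda\ge2$. We have $3\oplus Y(4)<5.01<B(20)$ and $3\oplus Y(12)<6.23<B(36)$. By \eqref{mono}, we may assume that $v=3$ and $\lambda\le5$.
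\begin{itemize}
\item If $\lambda=5$, then $K\notin\mathcal E$, and $3\oplus B(10)<5.48<B(30)$.
\item If $\lambda=4$, then either $G=S_3\times C_2^2$, or $y\le10/3$ and $3\oplus y<4.76<B(24)$.
\item If $\lambda=3$, then $K$ is cyclic, since otherwise $G=D(3,2)$. So $C(G)<3\oplus3<B(18)$.
\item If $\lambda=2$, then $G=S_3\times C_2$.
\end{itemize}
The two direct products are covered by Table \ref{values}.

\smallskip\noindent
Case 3) $d=1$, $h\ge3$ and $\lambda=2$. The central subgroup $R$ is complemented, so $G\cong(V\rtimes H)\times C_2$ and $K\cong H\times C_2$. Since $B(|G|)\ge\sqrt{h(h+1)}+2>h+\frac52-\frac1{8h}$, it suffices to show that
$$\xi:=\frac{y^2}{h+1+y}\le\frac32-\frac1{8h}.$$
If $h\ge24$, then $K$ has nontrivial centre and order at least $48$, so $K\notin\mathcal E$. Hence $y<\sqrt h+2$, and
$$\xi<1+\frac{3\sqrt h+1}{h+\sqrt h+3}<1.493<\frac32-\frac1{8h}.$$
For $h<24$ it suffices that $\xi<1.45$. If $H$ is cyclic, this follows from \eqref{cyc}: we have $y<3$ for odd $h$, $y=10/3$ for $h=4$, and $y<23/6$ for even $h\ge6$. If $H$ is $Q_{12}$, $Q_{16}$ or $Q_{20}$, then $|K/\frat(K)|\le h$. So $y<Y(h)$, and again $\xi<1.45$.

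Finally, let $H=Q_8$, so that $y=94/21$. If $v\ge17$, then $C(G)\le9\oplus y<10.5<B(272)$. If $v=9$, then $G=M_9\times C_2$, which is in Table \ref{values}.

\smallskip\noindent
Case 4) $d=1$, $h\ge3$ and $\lambda\ge3$. The result follows if
\begin{equation}\label{c4}
(h+1)\oplus Y(\lambda h)<B(\lambda h(h+1)),
\end{equation}
and by \eqref{mono} this inequality persists when $\lambda$ increases. For $(h,\lambda)=(3,4)$, $(4,4)$, $(5,3)$, the left side is less than $6.87$, $8$, $8.65$, and the right side exceeds $6.89$, $8.32$, $8.70$. For $\lambda=3$ and $h\ge5$, replacing $h$ by $h+1$ adds at most $1\oplus0.4<1.12$ to the left side and at least $\sqrt{3/2}$ to the right.

This leaves $\lambda=3$ and $h\in\{3,4\}$. Then $K$ has order $9$, or has order $12$ and a quotient $C_4$. So $K\notin\mathcal E$, and we use $4\oplus B(9)<6.1<B(36)$ and $5\oplus B(12)<7.1<B(60)$.

\smallskip\noindent
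Case 5) $d\ge2$. By Proposition \ref{frob}, the result follows if
\begin{equation}\label{c5}
\big(h\,e(v,d)\big)\oplus Y(\lambda h)<B(\lambda hv^d).
\end{equation}
We regard this as an inequality in integers $v>h\ge2$, $d\ge2$ and $\lambda\ge1$. It persists when $v$ or $\lambda$ increases. It also persists when $d$ increases by one: the left side grows by at most $h/(1-v^{-3})\le v^3/(v^2+v+1)$, and the right side by at least $v(\sqrt v-1)$, which is larger. In the following table, left sides are rounded up and right sides are rounded down.
$$\begin{array}{c|r|r||c|r|r}
(v,h,d,\lambda)&\text{left}&\text{right}&(v,h,d,\lambda)&\text{left}&\text{right}\\\hline
(3,2,2,3)&7.05&7.19&(5,4,3,1)&13.99&17.81\\
(3,2,3,2)&8.55&9.34&(7,2,2,1)&5.64&9.00\\
(3,2,4,1)&10.11&11.00&(7,3,2,1)&7.72&10.57\\
(4,3,2,2)&8.69&8.92&(7,4,2,1)&9.83&11.89\\
(4,3,3,1)&11.09&11.79&(7,5,2,1)&11.96&13.06\\
(5,2,2,1)&5.82&7.00&(7,6,2,1)&14.11&14.12\\
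(5,4,2,2)&10.64&12.00&&&
\end{array}$$
For the quadruple $(h+1,h,2,1)$, inequality \eqref{c5} reads
$$\Big(2h+1+\frac1{h+2}\Big)\oplus Y(h)<(h+1)\sqrt{h/2}+2.$$
It holds for $h=6$ by the table. Each further step adds less than $2.2$ to the left side and more than $2.8$ to the right, so it holds for all $h\ge6$. Thus \eqref{c5} holds whenever $v\ge7$.

Since $v$ is a prime power and $h$ divides $v-1$, the only quadruples left are $(3,2,2,1)$, $(3,2,3,1)$, $(4,3,2,1)$, $(5,4,2,1)$ and $(3,2,2,2)$. The first four give the exceptions $D(3,2)$, $D(3,3)$, $D(4,2)$ and $D(5,2)$. The last gives $D(3,2)\times C_2$, which is in Table \ref{values}.
\end{proof}

\begin{rem}\label{free}
The classification was used only in Proposition \ref{nonab} and in Case 2 of Proposition \ref{nonfrob}. For the natural module of $\GL_3(2)$, the value $m=1$ is classical. In all the other cases concerned, $|U|\ge16$ and the actions on the cosets of the members of $\M$ are neither regular nor Frobenius. So for $|G|\ge10^{23}$, Corollary \ref{crude} and \eqref{large} give $\alpha\oplus Y(|G/U|)<B(|G|)$ directly.

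Let $c$ be the maximum of $C(G)$ over the groups of order less than $10^{23}$. Since $x\oplus(y+c)\le(x\oplus y)+c$, the induction goes through with $c$ added to all its upper bounds. This proves Theorem \ref{main} up to an additive constant without the classification. In particular it gives a classification-free proof that $C(G)\le\sqrt{|G|}+O(1)$.
\end{rem}

\section{Proof of Theorem \ref{max}}
\begin{proof}[Proof of Parts (i) and (iii)]
Let $q'$ be the least prime power greater than $q$, so that $N\le q'(q'-1)-1$. If $q=8$ or $q\ge11$, then $N\le2(q-2)^2$, that is, $B(N)\le q$. This is checked directly for $q=8,11,13,16,17,19,23$. For $q\ge25$ it follows from Nagura's theorem \cite{nag} that there is a prime between $q$ and $6q/5$.

Let $G$ be a nontrivial group of order at most $N$ that is not sharply $2$-transitive of degree $q$. If $G$ is sharply $2$-transitive of smaller degree, then $C(G)<q$. So Theorem \ref{main} and the values in Section 4 give the following.
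\begin{itemize}
\item If $q=8$ or $q\ge11$, then $C(G)<q\le C(\AGL_1(q))$.
\item If $q=7$, then $B(N)\le B(55)<7.25$, so $C(G)\le C(D(3,3))<C(D(7,1))$.
\item If $q=9$, then $B(N)\le B(109)<9.39$, so $C(G)<9.39<C(M_9)$.
\end{itemize}
This proves (i). If $N\ge110$, then $q\ge11$ and $C(G)<q$. Let $S$ be sharply $2$-transitive of degree $q$, and let $\Gamma$ be the waiting time for a derangement in $S$. Then $\Gamma$ is geometric with mean $q$, and $\Gamma\le\tau_S$. Lemma \ref{wait}(iii) gives $\E(\tau_G^r)<\E(\Gamma^r)\le\E(\tau_S^r)$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Part (ii)]
We use Zassenhaus' classification \cite{zas}. The finite sharply $2$-transitive groups are the affine groups of the finite near-fields. Apart from seven near-fields whose orders are squares of odd primes, these are the Dickson near-fields. They have order $q_0^n$, and exist precisely when $q_0$ is a prime power, every prime divisor of $n$ divides $q_0-1$, and $4\nmid n$ if $q_0\equiv3\pmod4$. Their multiplicative groups are metacyclic, and are nonabelian unless $n=1$, which is the case of a field.

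If $\gcd(f,q-1)=1$, it follows that $\AGL_1(q)$ is the only sharply $2$-transitive group of degree $q$, and we apply (i).

Suppose instead that a prime $n$ divides both $f$ and $q-1$. By Fermat's little theorem, $n$ divides $p^{f/n}-1$. So there is a sharply $2$-transitive group $G=V\rtimes H$ of degree $q$ with $H$ metacyclic and not cyclic. We compare it with $G_0=V\rtimes C_{q-1}=\AGL_1(q)$. In either group, a sequence invariably generates if and only if it contains a non-zero element of $V$ and its image invariably generates the quotient by $V$.

Being supersoluble, $H$ has a subgroup $H_\ell$ of index $\ell$ for each prime $\ell$ dividing $q-1$. Any intersection of these subgroups has index equal to the product of their indices. By inclusion and exclusion, there is a bijection $\beta:H\to C_{q-1}$ with $\beta(1)=1$ that carries each $H_\ell$ onto the subgroup of index $\ell$. Couple the random elements of $G$ and $G_0$ by $(w,g)\mapsto(w,\beta(g))$. Then $\tau_G\ge\tau_{G_0}$. If $g_1\in V\setminus\{0\}$ and $g_2$ corresponds to a generator of $C_{q-1}$, then $\tau_{G_0}=2<\tau_G$. Hence $C(G)>C(G_0)$.
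\end{proof}

\begin{proof}[Proof of Part (iv)]
The listed groups have orders $2,4,6,8,16,18,32$. Their invariants, rounded, are $2$, $3.333$, $3.8$, $4.476$, $5.543$, $5.626$, $6.575$, an increasing sequence. Let $G$ be another group, of order $n$ with $2\le n\le41$, and let $c_n$ be the invariant of the last listed group of order at most $n$. We must show that $C(G)<c_n$.

For cyclic groups this follows from \eqref{cyc} and $C(C_3)=3/2$, and this covers $n\le7$. For $A_4$ and $D(5,1)$ it follows from Table \ref{values}. Every other $G$ satisfies $C(G)<B(n)$, and $B(n)<c_n$ for $8\le n\le41$ unless $13\le n\le15$ or $27\le n\le31$. The non-cyclic groups in these ranges have order $14$, $27$, $28$ or $30$.

If $n=27$, then $C(G)\le e(3,3)<3.7$. In the other cases, $G$ has a normal Sylow subgroup $P$ of order $5$ or $7$ with $|G:C_G(P)|\le2$. So at least $2/5$ of the elements have order divisible by $|P|$, and every subgroup containing such an element contains $P$. Hence $C(G)\le\frac52\oplus C(G/P)$. This is less than $3.4$ if $n=14$, and at most $\frac52\oplus\frac{19}5<4.8$ if $n=28$ or $30$.
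\end{proof}

\end{document}
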